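\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Scaled entropy of random walk filtrations:\\ a proof by branching samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Vershik and Gorbulsky: the filtration of
pasts of the random walk over a Bernoulli action of a nilpotent group of
weighted rank $d$ has proper scaling $(n\log(1/\ve))^{d/2}$. The proof works for
every admissible initial metric and also gives the value of the scaled entropy,
which is the entropy of the Bernoulli scheme times a constant of the walk
(Theorems~1,~2). The lower bound comes from one second moment estimate and one
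count, both for a branching random walk.
\end{abstract}

\tableofcontents

\section{Introduction: filtrations; scaled entropy; random walks}

A {\it filtration} is a decreasing sequence $\Xi=\{\xi_n\}$ of measurable
partitions, or equivalently of $\sigma$-fields, of a Lebesgue space $(X,\mu)$.
Two filtrations are {\it isomorphic} if an isomorphism of the measure spaces
carries one to the other term by term. The pasts of a random process form the
basic example. Vershik's criterion \cite{V1} recognizes the {\it standard}
homogeneous filtrations, those isomorphic to the pasts of an independent
sequence: one iterates a metric along the filtration and asks whether the space
collapses to a point. If it does not, the growth of its $\ve$-entropy gives an
invariant, the {\it scaled entropy} \cite{V4,VG}.

We consider a random walk on a group whose elements carry independent random
colours. The colouring is called the {\it scenery}. For the group $\mathbb Z$
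this is the $(T,T^{-1})$ process studied by Kalikow \cite{Kal}. Heicklen and
Hoffman \cite{HH} proved that its filtration is not standard, and Heicklen,
Hoffman and Rudolph \cite{HHR} proved that the filtration determines the entropy
of the scenery. Ball \cite{Ball} extended this to other skew products, and
Austin \cite{Au} obtained an analogue for invertible systems. The scaling
$(n\log(1/\ve))^{d/2}$ is due to Gorbulsky \cite{G} for $\mathbb Z^d$, and to
Vershik and Gorbulsky \cite[Theorems~5,~6]{VG} for nilpotent groups. The proof
outlined in \cite{VG} rests on generalizations of technical results of
\cite{Kal,HH,HHR}, followed by a study of the tree automorphism that realizes the
distance between two points. That automorphism is shown to come approximately
from a map of sceneries.

The proof below needs none of these steps. If two sceneries are close in the
iterated metric, a tree automorphism matches the paths in the first with paths
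in the second so that matched paths usually end at places that look alike. We
sample paths by a branching random walk, taking enough of them for windows of
size $k$ around their endpoints to cover almost all of the relevant region.
{\it Every tree automorphism respects the branching pattern, so the matched
endpoints can be listed at an average cost of $O(\log k)$ each, while each of
them reveals $k$ colours.} Thus the second scenery determines the first on that
region, up to a small entropy per site. This is the whole lower bound.

The use of many separated scales, with matched paths staying close on each
scale, goes back to Kalikow \cite{Kal}. Among related devices, the closest to
our sample is the Cantor-like family of times in \cite{Au}. The second moment
computation is the usual one for branching random walks, and the final entropy
estimate is Fano's argument \cite{CT}. The upper bound follows the idea of
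\cite{VG}. The only substantial results we quote are the classical volume and
Gaussian estimates stated in \S\,4.1, which involve neither sceneries nor
filtrations.

\section{Iterated semimetrics and scaled entropy}

The definitions in this section are those of \cite{VG}. Logarithms are natural
unless a base is shown.

\subsection{Admissible semimetrics and their iterations}

\begin{definition}
A measurable semimetric $\rho$ on $(X,\mu)$ is {\em admissible} if some set of
full measure becomes a compact metric space after points at distance zero are
identified.
\end{definition}

Such a semimetric is bounded. If $X$ is itself a compact metrizable space and
$\mu$ is a Borel measure, Lusin's theorem applied to the quotient map gives the
only other property we need:
\begin{quote}
(L) there are compact sets $K\subset X$, of measure arbitrarily close to~$1$,
such that $\rho$ is continuous on $K\times K$.
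\end{quote}

Given a filtration, put $\rho_0=\rho$. Let $\rho_n(x,y)$ be the Kantorovich
distance, with respect to $\rho_{n-1}$, between the conditional measures on the
elements of $\xi_n$ containing $x$ and $y$.

\subsection{The scaled entropy}

\begin{definition}
The {\em $\ve$-entropy} $H_\ve(\rho)$ is the infimum of the entropies of
discrete measures at Kantorovich distance less than $\ve$ from $\mu$.
Equivalently, it is the infimum of $H(Z)$ over pairs of random points $(x,Z)$
such that $x$ has law $\mu$, $Z$ is discrete, and $\E\rho(x,Z)<\ve$.
\end{definition}

\begin{definition}
For a positive function $c(\ve,n)$, the {\em scaled entropies} of $\Xi$ are
$$
h_c(\Xi,\rho)=\limsup_{\ve\to0}\,\limsup_{n\to\infty}
\frac{H_\ve(\rho_n)}{c(\ve,n)},\qquad
h_c(\Xi)=\sup_{\rho\ \rm admissible}h_c(\Xi,\rho).
$$
The scaling $c$ is {\em proper} if the scaled entropy is positive and finite.
\end{definition}

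An isomorphism transports admissible semimetrics together with their
iterations, so $h_c(\Xi)$ is an invariant.\footnote{Null sets do not affect our
estimates. The lower bound holds whatever values $Z$ takes, and in the upper
bound these values can be chosen in any set of full measure.}

\section{The filtration of a random walk over a Bernoulli action}

\subsection{The model and the tree formula}

Let $G$ be an infinite nilpotent group with generators $g_1,\dots,g_s$. Its
{\it weighted rank} is $d=\sum_i i\,{\rm rank}(\Gamma_i/\Gamma_{i+1})\ge1$, where
$G=\Gamma_1\supset\Gamma_2\supset\cdots$ is the lower central series. Let $S$ be
the alphabet of the $r=2s$ letters $g_i^{\pm1}$. We write $\bar w\in G$ for the
value of a word $w$, $|g|$ for word length, $B_R=\{g:|g|\le R\}$, and $p_n$ for
the law of $\bar w$ when $w$ is uniform in $S^n$.

Let $q$ be a probability measure on a finite set $A$ of colours, with $H(q)>0$.
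The group acts on sceneries $f\in A^G$ by $(fg)(h)=f(gh)$. As in \cite{VG}, the
space of trajectories is the compact space $X=A^G\times S^{\mathbb N}$, and $\mu$
is the product of $q^G$ and the uniform Bernoulli measure. A point $x=(f,\beta)$
records the present scenery and the past steps, most recent first. A new step
$\alpha\in S$ leads to the point $x\alpha=(f\bar\alpha,\alpha\beta)$. For a word
$w$, the point $xw$ is obtained by making its steps in order, and has scenery
$f\bar w$. If $x$ has law $\mu$ and $w$ is an independent uniform word, then $xw$
has law $\mu$. A {\it cylinder of order $\ell$} prescribes the scenery on
$B_\ell$ and the last $\ell$ steps.

The filtration of pasts $\Xi$ consists of the partitions $\xi_n$ into the sets
$\{xw:w\in S^n\}$, $x\in X$. The conditional measures are uniform. We identify
this set with $x$, and so identify $X/\xi_n$ with $(X,\mu)$. Regarding $\rho_n$
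as a semimetric on this quotient does not change its $\ve$-entropy.

The Kantorovich distance between two uniform measures on $r$ points is attained
at a permutation. Hence $\rho_n(x,y)$ is the minimum of
$r^{-1}\sum_\alpha\rho_{n-1}(x\alpha,y\alpha')$ over permutations
$\alpha\mapsto\alpha'$ of $S$, and by induction
\begin{equation}\label{tree}
\rho_n(x,y)=\min_{a\in D_n}\ r^{-n}\sum_{w\in S^n}\rho\bigl(xw,\,y\,a(w)\bigr).
\end{equation}
Here $D_n$ is the group of tree automorphisms, that is, of permutations of $S^n$
that preserve the length of the common prefix of any two words. Such a
permutation also permutes the prefixes of each length.

\subsection{The scaling and the value of the entropy}

We say that $\rho$ {\it separates sceneries} if, on a set of full measure, points
at distance zero have the same scenery. Every metric does so.\footnote{If
distinct letters have distinct values in $G$, the steps can almost surely be read
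from the successive sceneries, so $\Xi$ is the filtration of the Markov chain of
sceneries. Otherwise the latter is a quotient of $\Xi$. Its metrics lift to
semimetrics that separate sceneries and have the same iterations, so Theorem~1
covers it too.}

\begin{theorem}
Let $c(\ve,n)=(n\log(1/\ve))^{d/2}$. There is a constant $\kappa\in(0,\infty)$,
depending only on $G$ and its generators, such that
$$
h_c(\Xi,\rho)\le\kappa H(q)
$$
for every admissible semimetric $\rho$, with equality if $\rho$ separates
sceneries. In particular, $c$ is a proper scaling and $h_c(\Xi)=\kappa H(q)$.

Moreover, if $\rho$ separates sceneries, then for all small $\ve$ and all
$n\ge n_0(\rho,\ve)$ the ratio $H_\ve(\rho_n)/c(\ve,n)$ lies between two positive
constants independent of $\rho$, $\ve$ and $n$.
\end{theorem}

\begin{theorem}
For $G=\mathbb Z^d$ with the standard generators,\footnote{The abstract of
\cite{G} states the value $\frac1{2d}\log 2d$ for the scaling entropy. We have
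not compared the normalizations. Ours is fixed by Definitions~2 and~3.}
$$
h_c(\Xi)=\frac{(2\pi/d)^{d/2}}{\Gamma(1+d/2)}\,H(q).
$$
For arbitrary nilpotent groups, different weighted ranks give nonisomorphic
filtrations. So do different values of $H(q)$, when the group and its generators
are fixed.
\end{theorem}

\section{Estimates and proofs}

The letter $C$ denotes positive constants that depend only on $G$, its
generators and $|A|$, and may change from line to line.

\subsection{Facts about the walk}

Let $G_0$ be the subgroup of values of words of even length, and let
$\sigma\in\{1,2\}$ be its index. The letter $N$ always denotes a positive even
integer. By the theorem of Bass and Guivarc'h \cite{Bass,Gu},
\begin{equation}\label{vol}
C^{-1}R^d\le|B_R|\le CR^d\qquad(R\ge1).
\end{equation}
The measure $p_2$ is symmetric, and its finite support contains the identity and
generates $G_0$. The estimates of Hebisch and Saloff-Coste
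\cite[Theorem~5.1]{HS} for this measure say that, for $g,h\in G_0$,
\begin{align}
p_N(g)&\le CN^{-d/2}\exp\bigl(-|g|^2/(CN)\bigr),\label{up}\\
p_N(g)&\ge C^{-1}N^{-d/2}\exp\bigl(-C|g|^2/N\bigr)\quad\text{if }|g|\le N/C,
\label{low}\\
|p_N(gh)-p_N(g)|&\le C|h|N^{-(d+1)/2}.\label{grad}
\end{align}
Since $\max p_n$ is nonincreasing, (\ref{up}) gives
\begin{equation}\label{sup}
\max p_n\le Cn^{-1/2}\qquad(n\ge1).
\end{equation}
The relevant regions of the group are the level sets
$$
F_N(t)=\{g: p_N(g)\ge tN^{-d/2}\}\subset G_0 .
$$

\begin{lemma}
For all sufficiently small $t>0$:

{\rm(i)} $C^{-1}\le|F_N(t)|/(N\log(1/t))^{d/2}\le C$ for all large $N$;

{\rm(ii)} $p_N(G\setminus F_N(t))\le C_\theta t^\theta$ for all $N$ and all
$\theta\in(0,1)$;

{\rm(iii)} for each finite $B\subset G$, we have $|F_N(2t)B|\le\sigma|F_N(t)|$ for
all large $N$.
\end{lemma}

\begin{proof}
By (\ref{up}) and (\ref{low}), for large $N$ the set $F_N(t)$ lies between the
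intersections of $G_0$ with two balls of radii comparable to $\sqrt{N\log(1/t)}$.
Since $|G_0\cap B_R|\ge\frac12|B_{R-1}|$, (i) follows from (\ref{vol}).

The measure in (ii) is at most $(tN^{-d/2})^\theta\sum_gp_N(g)^{1-\theta}$. This is
at most $C_\theta t^\theta$ by (\ref{up}) and (\ref{vol}), on summing over annuli
of width $\sqrt N$.

For (iii), write $B\subset B'B''$ with $B'\subset G_0$ finite and $|B''|=\sigma$.
By (\ref{grad}), $F_N(2t)B'\subset F_N(t)$ for large $N$.
\end{proof}

The next lemma is the ergodicity of $\Xi$. We need it only for discontinuous
semimetrics. Put $Q^m\varphi(x)=r^{-m}\sum_{v\in S^m}\varphi(xv)$.

\begin{lemma}
For every $\varphi\in L^2(\mu)$, we have $Q^m\varphi\to\int\varphi\,d\mu$ in $L^2$.
\end{lemma}

\begin{proof}
As $Q$ is a contraction, we may assume that $\varphi$ has mean zero and is
constant on cylinders of some order $\ell$. Then $\psi=Q^\ell\varphi$ depends only
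on the scenery in $B_{2\ell}$. So $\psi(xv)$ and $\psi(xv')$ are independent
unless $\bar v'\in\bar vB_{4\ell}$. Hence
$\|Q^m\psi\|_2^2\le\|\psi\|_\infty^2|B_{4\ell}|\max p_m\to0$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}
Let $\rho$ be admissible and $b>1$. For all small $\ve$ and all large $n$,
$$
H_\ve(\rho_n)\le H(q)\,\sigma|F_N(\ve^b)|,\qquad N=2\lfloor n/2\rfloor .
$$
\end{proposition}

\begin{proof}
Let $\rho\le\Delta$, and take $K$ from (L) with
$\mu(X\setminus K)<\ve/(8\Delta)$. By uniform continuity there is $\ell$ such that
two points of $K$ in the same cylinder of order $\ell$ are at distance less than
$\ve/4$. Put $U=F_N(2\ve^b)B_{\ell+1}$.

Let $x,y$ have law $\mu$, have the same colours on $U$, and be conditionally
independent given these colours. Let $w\in S^n$ be uniform and independent of
them, with $n\ge\ell$. If the first $N$ letters of $w$ have value in
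$F_N(2\ve^b)$, then $xw$ and $yw$ lie in the same cylinder of order $\ell$. Take
the identity automorphism in (\ref{tree}) and use Lemma~1(ii) with
$1/b<\theta<1$. For small $\ve$ we get
$$
\E\rho_n(x,y)\le\E\rho(xw,yw)\le\frac\ve4+2\Delta\,\mu(X\setminus K)
+\Delta C_\theta(2\ve^b)^\theta<\ve .
$$
For each colouring of $U$, fix a value of $y$ for which the conditional mean of
$\rho_n(x,y)$ is at most its average. This defines $Z$ with $\E\rho_n(x,Z)<\ve$ and
$H(Z)\le|U|H(q)$. Now apply Lemma~1(iii).
\end{proof}

\subsection{A branching sample of paths}

Fix an even $k\ge2$ and a {\it window} $W\subset G$ of $k$ elements, with
$k/\sigma$ of them in each coset of $G_0$. For large $n$, put
$$
J=\lceil\log_2\log n\rceil,\qquad \tau_j=16^jk^2\quad(0\le j<J),
$$
and increase $\tau_0$ by $1$ if $n$ is odd. Let $m=\sum_j\tau_j$ and $N=n-m$. Then
$m\to\infty$, $m=O_k(\log^4n)$, and $N$ is even. When $n$ grows by $1$, $N$ grows
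by at most $2$, so $N$ takes all large even values.

Let $F$ be a nonempty subset of the support of $p_N$. Take a forest of $M\ge1$
complete binary trees, with leaves at height $0$ and roots at height $J$. It has
$L=M2^J$ leaves and $L2^{-j}$ vertices of height $j$. Label the vertices
independently by random words:
\begin{itemize}
\item a vertex of height $j<J$ gets a uniform word of length $\tau_j$;
\item for a root, choose $g\in F$ uniformly, and then a uniform word among those
of length $N$ with value $g$.
\end{itemize}
Reading the labels from a root down to the $i$th leaf gives a word $w_i\in S^n$.

\begin{lemma}
{\rm(i)} The set $V=\bigcup_{i\le L}\bar w_iW$ satisfies
$$
\E|V|\ge\Bigl(\frac{C}{Lk}+\frac1{\sigma|F|}\Bigr)^{-1}.
$$

{\rm(ii)} For any fixed labels, the list $\bigl(\overline{a(w_i)}\bigr)_{i\le L}$
takes at most $\exp(CL\log k)$ values as $a$ ranges over $D_n$.
\end{lemma}

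\begin{proof}
(i) The overlap $|\bar w_iW\cap\bar w_{i'}W|$ is the number of pairs $(h,h')\in W^2$
with $\bar w_ih=\bar w_{i'}h'$. Fix $i$. For $i'=i$ the overlap is $k$.

There are $2^j$ leaves $i'$ whose lowest common ancestor with $i$ has height
$j+1$. For such a leaf, condition on all labels except that of its ancestor of
height $j$. This fixes $\bar w_i$, and by (\ref{sup}) each value of $\bar w_{i'}$
has probability at most $C\tau_j^{-1/2}\le C4^{-j}/k$. The mean overlap is
therefore at most $Ck4^{-j}$.

If $i'$ is in another tree, condition on all labels except that of its root. Each
value of $\bar w_{i'}$ then has probability at most $1/|F|$. The words $w_i,w_{i'}$
have equal length, so only the $k^2/\sigma$ pairs $(h,h')$ lying in a common coset
of $G_0$ can contribute. The mean overlap is at most $k^2/(\sigma|F|)$.

Let $\nu(g)$ be the number of $i$ with $g\in\bar w_iW$. Then $\sum_g\nu(g)=Lk$, and
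$\sum_g\nu(g)^2$ is the sum of all the overlaps. Since $\sum_j2^j4^{-j}\le2$, the
Cauchy--Schwarz inequality gives
$$
(Lk)^2\le\E|V|\cdot\E\sum_g\nu(g)^2
\le\E|V|\Bigl(CLk+\frac{(Lk)^2}{\sigma|F|}\Bigr).
$$

(ii) Since $a$ preserves common prefixes, the words $a(w_i)$ are read off from
another labelling of the same forest by words of the same lengths. The list is
determined by the values in $G$ of the new labels. By (\ref{vol}), the logarithm
of the number of possibilities is at most
$$
M\log|B_N|+\sum_{j<J}L2^{-j}\log|B_{\tau_j}|
\le CM\log n+CL\sum_{j\ge0}2^{-j}(j+\log k).
$$
This is at most $CL\log k$, because $M\log n\le M2^J=L$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}
Let $\rho$ be admissible and separate sceneries, and let $k\ge2$ be even. For all
small $\ve$ and all large $n$, with $N=n-m$ as in {\rm\S\,4.3},
$$
H_\ve(\rho_n)\ge\Bigl(H(q)-\frac{C\log k}{\sqrt k}\Bigr)\,\sigma|F_N(\ve)| .
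$$
\end{proposition}

\begin{proof}
{\it Choice of the sample.} Take $K$ from (L), inside the set on which $\rho$
separates sceneries, with $\delta=\mu(X\setminus K)<1/k$. The pairs of points of
$K$ whose sceneries differ on $W$ form a compact set, on which $\rho$ is
continuous and positive. So $\rho\ge\eta$ on this set for some $\eta>0$.

Use the sample of \S\,4.3 with $F=F_N(\ve)$. By Lemma~1(i), $k2^J=o(|F|)$ as
$n\to\infty$. We can therefore choose $M$ so that
$\sqrt k\le Lk/(\sigma|F|)\le2\sqrt k$. Then Lemma~3(i) gives
\begin{equation}\label{size}
\E|V|\ge\Bigl(1-\frac C{\sqrt k}\Bigr)\sigma|F|,\qquad
L\le\frac{2\sigma|F|}{\sqrt k}.
\end{equation}
Each $w_i$ consists of a root label followed by $m$ independent uniform letters.
The density of a root label with respect to the uniform law on $S^N$ is at most
$$
\frac1{|F|\min_Fp_N}\le\frac{N^{d/2}}{\ve|F|}\le
\Lambda:=\frac{C}{\ve\,(\log(1/\ve))^{d/2}},
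$$
again by Lemma~1(i). Note that $\Lambda$ does not depend on $n$. Take $\ve$ so
small that $2\Lambda\ve/\eta\le1/k$.

\smallskip
{\it Most windows are matched correctly.} Let $x$ have law $\mu$, and let $Z$ be
discrete with $\E\rho_n(x,Z)<\ve$. Let $y$ be a conditionally independent copy of
$x$ given $Z$. Then $y$ has law $\mu$ and $\E\rho_n(x,y)<2\ve$. Let $a=a_{x,y}$ be the
first minimizer in (\ref{tree}), in some fixed ordering of $D_n$. Choose the
labels independently of $(x,y,Z)$.

Call the leaf $i$ {\it bad} if the sceneries of $xw_i$ and $y\,a(w_i)$ differ on
$W$. If $i$ is bad, then either these two points are at distance at least $\eta$,
or one of them is outside $K$. Since
$\E\rho(xw_i,y\,a(w_i))\le\Lambda\,\E\rho_n(x,y)$, the first event has probability at
most $2\Lambda\ve/\eta\le1/k$.

For the second, put $\varphi=Q^m1_{X\setminus K}$. Given $x$, $y$ and the root label
$u$ of $w_i$, the word $a(w_i)$ is $a(u)$ followed by a uniform word of length $m$.
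As $a$ permutes $S^N$,
\begin{align*}
\Prob\bigl(y\,a(w_i)\notin K\bigr)=\E\varphi(y\,a(u))
&\le\delta+\Lambda\,\E\Bigl[r^{-N}\sum_{v\in S^N}|\varphi(yv)-\delta|\Bigr]\\
&=\delta+\Lambda\|\varphi-\delta\|_1 .
\end{align*}
The same bound holds for $xw_i$. By Lemma~2 the last term tends to zero as
$n\to\infty$. So for large $n$, uniformly in $Z$,
\begin{equation}\label{bad}
\Prob(i\text{ is bad})\le4/k .
\end{equation}

\smallskip
{\it Counting the entropy.} Fix the labels. This fixes $V$ and does not change
the law of $(x,y,Z)$. The restriction $\zeta$ of the scenery of $x$ to $V$ has
entropy $|V|H(q)$. Since $x$ and $y$ are independent given $Z$,
$$
|V|H(q)\le H(Z)+H(\zeta\mid Z)=H(Z)+H(\zeta\mid Z,y)\le H(Z)+H(\zeta\mid y).
$$
Given $y$, we can recover $\zeta$ from three items: the list
$\bigl(\overline{a(w_i)}\bigr)_{i\le L}$, the set of bad leaves, and the $k$ colours
in the window $\bar w_iW$ of each bad leaf. Indeed, if $i$ is not bad, the colours
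of $x$ on $\bar w_iW$ are copied from those of $y$ on $\overline{a(w_i)}\,W$. By
Lemma~3(ii),
$$
H(\zeta\mid y)\le CL\log k+L\log2
+k\log|A|\cdot\E[\text{number of bad leaves}\mid\text{labels}].
$$
Averaging over the labels and using (\ref{bad}), we obtain
$$
H(q)\,\E|V|\le H(Z)+CL\log k .
$$
Together with (\ref{size}) and $H(q)\le\log|A|$, this is the required lower bound
for $H(Z)$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem 1]
Define
$$
\kappa=\limsup_{t\to0}\,\limsup_{N\to\infty}
\frac{\sigma|F_N(t)|}{(N\log(1/t))^{d/2}} .
$$
By Lemma~1(i), $0<\kappa<\infty$. In both propositions $N/n\to1$, and $N$ takes all
large even values. Proposition~1 therefore gives
$h_c(\Xi,\rho)\le b^{d/2}\kappa H(q)$ for every $b>1$. If $\rho$ separates sceneries,
Proposition~2 gives $h_c(\Xi,\rho)\ge\kappa\,(H(q)-Ck^{-1/2}\log k)$ for every large
even $k$. Let $b\to1$ and $k\to\infty$. Any metric for the topology of $X$ is
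admissible, so $h_c(\Xi)=\kappa H(q)$. The last assertion follows from Lemma~1(i)
and the two propositions, with $b=2$ and one large $k$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
For the simple walk on $\mathbb Z^d$ we have $\sigma=2$. The local limit theorem
\cite[Chapter~2]{LL} says that, uniformly in $g\in G_0$,
$$
N^{d/2}p_N(g)=\gamma\exp\bigl(-d\|g\|_2^2/(2N)\bigr)+o(1),\qquad
\gamma=2(d/2\pi)^{d/2}.
$$
Hence $\sigma|F_N(t)|N^{-d/2}$ tends to the volume of the Euclidean ball of radius
$\sqrt{(2/d)\log(\gamma/t)}$. This gives $\kappa=(2\pi/d)^{d/2}/\Gamma(1+d/2)$.

The remaining statements follow from the invariance of $h_c(\Xi)$. With the
scaling of rank $d$, this invariant is $\kappa H(q)>0$ for a group of rank $d$. By
Proposition~1 and Lemma~1(i), it is zero for every group of smaller rank.
\end{proof}

The same proof applies to cylinder semimetrics, which are the starting point in
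\cite{VG}. Let $\rho$ equal $1$ on pairs in different cylinders of order $\ell$,
and $0$ otherwise. If $W\subset B_\ell$, the proof of Proposition~2 works with $K=X$
and $\eta=1$. So $c$ is proper for $\rho$ once $\ell$ is large, and
$h_c(\Xi,\rho)\to\kappa H(q)$ as $\ell\to\infty$.

\begin{thebibliography}{99}

\bibitem{Au} T.~Austin, Scenery entropy as an invariant of RWRS processes,
arXiv:1405.1468.

\bibitem{Ball} K.~Ball, Entropy and $\sigma$-algebra equivalence of certain random
walks on random sceneries, {\em Israel J. Math.} {\bf137} (2003), 35--60.

\bibitem{Bass} H.~Bass, The degree of polynomial growth of finitely generated
nilpotent groups, {\em Proc. London Math. Soc.} (3) {\bf25} (1972), 603--614.

\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, {\em Elements of Information Theory},
2nd ed., Wiley, 2006.

\bibitem{G} A.~D.~Gorbulsky, The $\sigma$-algebra of pasts of a random walk on the
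orbits of the Bernoulli action of the group $Z^d$, {\em J. Math. Sci. (New York)}
{\bf138}, No.~3 (2006), 5686--5690.

\bibitem{Gu} Y.~Guivarc'h, Croissance polynomiale et p\'eriodes des fonctions
harmoniques, {\em Bull. Soc. Math. France} {\bf101} (1973), 333--379.

\bibitem{HS} W.~Hebisch and L.~Saloff-Coste, Gaussian estimates for Markov chains
and random walks on groups, {\em Ann. Probab.} {\bf21}, No.~2 (1993), 673--709.

\bibitem{HH} D.~Heicklen and C.~Hoffman, $T,T^{-1}$ is not standard,
{\em Ergodic Theory Dynam. Systems} {\bf18}, No.~4 (1998), 875--878.

\bibitem{HHR} D.~Heicklen, C.~Hoffman, and D.~Rudolph, Entropy and dyadic
equivalence of random walks on a random scenery, {\em Adv. Math.} {\bf156}, No.~2
(2000), 157--179.

\bibitem{Kal} S.~A.~Kalikow, $T,T^{-1}$ transformation is not loosely Bernoulli,
{\em Ann. Math.} {\bf115} (1982), 393--409.

\bibitem{LL} G.~F.~Lawler and V.~Limic, {\em Random Walk: A Modern Introduction},
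Cambridge University Press, 2010.

\bibitem{V1} A.~M.~Vershik, Theory of decreasing sequences of measurable
partitions, {\em St.~Petersburg Math. J.} {\bf6}, No.~4 (1995), 705--761.

\bibitem{V4} A.~M.~Vershik, Dynamic theory of growth in groups: entropy,
boundaries, examples, {\em Russian Math. Surveys} {\bf55}, No.~4 (2000).

\bibitem{VG} A.~M.~Vershik and A.~D.~Gorbulsky, Scaled entropy of filtrations of
$\sigma$-fields, arXiv:0706.2758.

\end{thebibliography}
\end{document}
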